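\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.25in]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\g{\gamma}
\def\G{\Gamma}
\def\s{\sigma}
\def\th{\theta}
\def\k{\kappa}
\def\l{\lambda}
\def\o{\omega}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\br{\breve}
\def\brG{\breve G}
\def\brW{\breve W}
\def\brX{\breve X}
\def\brO{\breve{\mathcal O}}
\def\brSig{\breve\Sigma}
\def\CO{\mathcal O}
\def\CN{\mathcal N}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BZ{\mathbb Z}
\def\BF{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
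\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Descent of Newton strata in arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Nie identified the Newton strata of a $p$-adic group with the sets of rational points in certain Frobenius-twisted conjugacy classes. We extend their comparison to buildings of arbitrary type and to arbitrary Tits indices, and we determine which classes descend. We also classify the Frobenius-twisted conjugacy classes of complete Kac-Moody groups.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a $p$-adic field $F$. Write $\brG$ for the group of points over the completed maximal unramified extension $\br F$, and $\s$ for its Frobenius automorphism. In \cite{He18}, He decomposed $G$ into open conjugation-stable subsets, the Newton strata. They are indexed by the straight conjugacy classes of the Iwahori-Weyl group.

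He and Nie \cite{HN18} explained these strata in terms of $\brG$. They proved that the straight classes over $F$ inject into those over $\br F$, when the latter are taken modulo the affine Weyl group. They deduced that each Newton stratum is the intersection of $G$ with one orbit of $\s$-conjugation by $\brG_1$, the subgroup of $\brG$ generated by the parahoric subgroups. Their proof needs the Weyl group to be affine, and it leaves open which orbits meet $G$.

In this paper we remove the restriction on the Weyl group, replace $\s$ by any group of diagram automorphisms, and allow an anisotropic kernel. We also determine the image of the injection.

The first difficulty is that a general Coxeter system $(W,S)$ has no coweight lattice. We define the Newton point of $w\in W\rtimes\Aut(W,S)$ to be the formal root $(w^n)^{1/n}$, taken up to $W$-conjugacy. For $\th\in\Aut(W,S)$, let $\CN(W\th)$ be the set of Newton points of the elements of $W\th$, and let $W\sslash_\th W$ be the set of straight $W$-conjugacy classes in $W\th$. We show in Theorem \ref{class} that the Newton map $\CO\mapsto\bar\nu_\CO$ is a bijection
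$$W\sslash_\th W\cong\CN(W\th).$$

Now let $(\brW,\br S)$ be any Coxeter system of finite rank and let $(\G,A)$ be a Tits index for it. Thus $\G$ is a group of diagram automorphisms and $A\subset\br S$ is the anisotropic kernel; see \S\ref{relative}. Let $(W,S)$ be the relative Coxeter system, and let $\th\in\Aut(\brW,\br S)$ normalize $\G$ and stabilize $A$.

\begin{theoremA}[Theorems \ref{inject} and \ref{image}]
The inclusion $W\subset\brW$ induces an injection
$$i:W\sslash_\th W\hookrightarrow\brW\sslash_\th\brW.$$
A straight class $\brO$ lies in the image if and only if one of its elements has an axis in the Davis complex that is fixed pointwise by $\brW_A\rtimes\G$. For $A=\emptyset$, this holds if and only if $n\bar\nu_{\brO}\in\CN(\brW\g\th^n)$ for all $n\ge1$ and all $\g\in\G$.
\end{theoremA}

Next we turn to buildings. He's definition of the Newton strata makes sense for the set $\Aut_\th(X)$ of automorphisms of type $\th$ of any building $X$ of type $(W,S)$. We denote the strata by $\Aut(X;\CO)$. No thickness, local finiteness or transitivity is assumed. A form of a building, defined in \S\ref{forms}, is a relative building of the kind produced by Galois descent.

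\begin{theoremA}[Theorems \ref{dec} and \ref{main}]
For every building $X$ of type $(W,S)$,
$$\Aut_\th(X)=\bigsqcup_{\CO\in W\sslash_\th W}\Aut(X;\CO).$$
If $X$ is a form of $\brX$ of index $(\G,A)$ and $g\in\Aut_\th(\brX)$ stabilizes $X$, then
$$g|_X\in\Aut(X;\CO)\iff g\in\Aut(\brX;i(\CO)).$$
\end{theoremA}

The main results of \cite{HN18} come from the case where $\brW$ is affine, $\G=\<\s\>$ and $A=\emptyset$. In that case we also obtain a criterion for a $\brG_1$-orbit to meet $G$ (Corollary \ref{padic}). For Kac-Moody groups we show that the strata of $\brG$ are again single orbits. This gives an analogue of Kottwitz's classification \cite{Ko}.

\begin{theoremA}[Theorem \ref{BG} and Corollary \ref{KM}]
Let $\brG$ be the Mathieu completion of a Kac-Moody group over $\bar\BF_q$, with Weyl group $\brW$ and a possibly twisted Frobenius map $\s$. The $\s$-conjugacy classes of $\brG$ are naturally indexed by $\brW\sslash_\s\brW$. The Newton strata of $G=\brG^\s$ are given by
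$$G(\CO)=G\cap[i(\CO)].$$
A $\s$-conjugacy class meets $G$ if and only if its Newton point lies in $\CN(\brW)$.
\end{theoremA}

The main tool is a lattice attached to a Newton point, which plays the role of the fundamental group of a Levi subgroup. It is always a permutation module (Proposition \ref{lattice}). The vanishing of its $H^1$ gives the classification of straight classes, and its $H^2$ controls the image of $i$.

We rely on a good deal of earlier work. In affine type, the classification of straight classes is due to He and Nie \cite{HN14,HN18}, and the link with $\s$-conjugacy classes is due to He \cite{He14}. For general Coxeter groups we use Krammer's theorem on centralizers \cite{Kr} and Marquis's work on minimal length elements \cite{Ma14,Ma21,Ma25}. Baumgartner, Parkinson and Ramagge \cite{BPR} used straight Weyl displacements to compute the scale of automorphisms of locally finite buildings. Recently He and Schremmer \cite{HS} found a basis for the cocenter of the Hecke algebra of a split Kac-Moody group, and a dimension formula for the Deligne-Lusztig varieties $X_w(b)$ with $b=1$. For the Mathieu completion, Theorem C classifies the possible $b$.

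\section{Coxeter groups and their relative groups}

\subsection{The Davis complex}\label{davis}
All Coxeter systems have finite rank. Given $(W,S)$, we put $W^e=W\rtimes\Aut(W,S)$ and $\ell(w\th)=\ell(w)$. Let $\Pi$ be the set of simple roots. For $J\subset S$ we have the subgroup $W_J$, with root system $\Phi_J$ and simple roots $\Pi_J$. We call $J$ \emph{spherical} if $W_J$ is finite, and then $w_J$ denotes its longest element.

Let $\Sigma$ be the Davis complex, with fundamental chamber $C$; see \cite[Chapter 12]{AB}. It is a proper CAT(0) space on which $W^e$ acts properly and cocompactly by isometries. The chambers $wC$ form a locally finite cover by compact sets, and each of them meets every $W$-orbit exactly once. The group $\Aut(W,S)$ stabilizes $C$, and $\ell(w)$ is the number of walls separating $C$ from $wC$. The stabilizer $W_p\subset W$ of a point $p$ is generated by the reflections in the walls through $p$. If $p\in C$, then $W_p=W_J$ with $J$ spherical. Each wall bounds two closed convex half-spaces, and a geodesic that meets a wall twice lies in it \cite[Lemma 3.4]{No}.

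An \emph{axis} of $w\in W^e$ is a geodesic line translated by $w$ if $w$ has infinite order, and a fixed point of $w$ otherwise. If $w$ normalizes a finite subgroup $K\subset W^e$, then $\Sigma^K$ is nonempty, closed, convex and $w$-stable, so it contains an axis of $w$ \cite[II.2.8, II.6.2, II.6.8, II.6.10]{BH}.

A point $p$ of an axis $L$ is \emph{generic} if every wall through $p$ contains $L$. Generic points are dense in $L$. For such $p$, the group $W_p$ is the pointwise stabilizer of $L$ in $W$, and is therefore normalized by $w$.

\subsection{Parabolic closures}
Let $\Pc(K)$ denote the smallest parabolic subgroup containing $K\subset W$. For a finite subgroup $K$ it is finite, since $K$ fixes a point of $\Sigma$. For $I\subset S$, let $I^\perp$ be the set of $s\in S\setminus I$ commuting with every element of $I$. We use two known results.

\begin{itemize}
\item[(P1)] (\cite[Proposition 5.5]{De1}, \cite[\S3.1]{Kr}) Suppose that $I$ has no spherical component and that $hW_{I'}h\i=W_I$ with $h\in W$. Then $I'=I$ and $h\in W_I\times W_{I^\perp}$.
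\item[(P2)] (\cite[Corollary 6.3.10]{Kr}) Suppose that $W$ is irreducible, infinite and not affine, and that $\Pc(t)=W$. Then $\<t\>$ has finite index in the centralizer of $t$.
\end{itemize}

Recall also that if a group has a central subgroup of finite index $m$, then $z\mapsto z^m$ is a homomorphism into that subgroup, namely the transfer.

\subsection{The relative Coxeter group}\label{relative}
Let $(\brW,\br S)$ be a Coxeter system, with length function $\br\ell$, Davis complex $\brSig$ and fundamental chamber $\br C$. Roots in this subsection are roots of $\brW$. Let $\G\subset\Aut(\brW,\br S)$ be a subgroup and let $A\subset\br S$ be spherical and $\G$-stable. For each $\G$-orbit $o\subset\br S\setminus A$ with $A\cup o$ spherical, put $s_o=w_{A\cup o}w_A$. Then $s_o\Pi_A\subset\Pi$. We call $(\G,A)$ a \emph{Tits index} if $s_o\Pi_A=\Pi_A$ for all such $o$. This is automatic if $A=\emptyset$. For a Tits index, the $s_o$ are involutions, and we set
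$$W=\{h\in\brW^\G;\ h\Pi_A=\Pi_A\},\qquad S=\{s_o\},\qquad H=\brW_A\rtimes\G.$$
The group $H$ is finite and is normalized by $W$.

The next result is known (see \cite[\S5]{Lu} and \cite[Chapter 20]{MPW}). We include the short proof.

\begin{proposition}\label{rel}
(1) If $h\in\brW^\G$ and $h\Pi_A\subset\Pi$, then $h\in\<S\>\subset W$.

(2) The pair $(W,S)$ is a Coxeter system. If $x,y\in W$ satisfy $\ell(xy)=\ell(x)+\ell(y)$, then $\br\ell(xy)=\br\ell(x)+\br\ell(y)$.
\end{proposition}

\begin{proof}
(1) If $h\ne1$, then $h\Pi_o<0$ for some orbit $o\subset\br S\setminus A$. For $\a\in\Pi_o$, the root $hw_A\a\in h\a+\BR h\Pi_A$ has a negative coefficient at a simple root outside $h\Pi_A$. Thus $hw_A\Pi_{A\cup o}<0$. Hence $A\cup o$ is spherical and $\br\ell(hs_o)=\br\ell(h)-\br\ell(s_o)$. Now use induction.

(2) The positive roots made negative by $s_o$ form the set $\Psi_o=\Phi^+_{A\cup o}\setminus\Phi_A$, and $s_o\Psi_o=-\Psi_o$. Let $h\in W$. All roots in $h\Pi_o$ have the same sign. Computing modulo $\BR\Pi_A$, we see that the same is true for $h\Psi_o$.

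Suppose that $h\Psi_o>0$ and $s_{o'}h\Psi_o<0$. Then $h\Psi_o\subset\Psi_{o'}$. So $h\i\Psi_{o'}$ meets $\Psi_o$, and the sign property for $h\i$ and $s_oh\i$ gives $h\i\Psi_{o'}\subset\Psi_o$. Thus $h\Phi^+_{A\cup o}=\Phi^+_{A\cup o'}$, and so $hs_o=s_{o'}h$. By the criterion \cite[IV, \S1.7, Proposition 6]{Bo}, $(W,S)$ is a Coxeter system in which $\ell(hs_o)>\ell(h)$ exactly when $h\Psi_o>0$. In that case $\br\ell(hs_o)=\br\ell(h)+\br\ell(s_o)$.
\end{proof}

Conversely, suppose that $h\Pi_A\subset\Pi$ implies $h\Pi_A=\Pi_A$ for all $h\in\brW^\G$. Taking $h=s_o$, we see that $(\G,A)$ is a Tits index.

\begin{lemma}\label{domain}
We have $\brSig^H=W\cdot(\br C\cap\brSig^H)$. In particular, two points of $\brSig^H$ in the same $\brW$-orbit are in the same $W$-orbit.
\end{lemma}

\begin{proof}
Let $p\in\brSig^H$. The elements of $\brW$ that move $p$ into $\br C$ form a $\G$-stable coset $\brW_Jh$, where $\brW_J=\brW_{hp}$. Take $h$ to be its shortest element. Then $h\in\brW^\G$ and $h\i\Phi_J^+>0$. For $\a\in\Pi_A$ we have $h\a\in\Phi_J$, hence $h\a\in\Phi_J^+$. So the simple root $\a$ is a nonnegative combination of the positive roots in $h\i\Pi_J$, and must be one of them. Therefore $h\Pi_A\subset\Pi$, and $h\in W$ by Proposition \ref{rel} (1).
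\end{proof}

\section{Newton points and straight classes}

\subsection{Definition}
Let $(W,S)$ be any Coxeter system. By a \emph{class} we mean an orbit of $W$ acting on $W^e$ by conjugation. An element $x\in W^e$ is \emph{straight} if $\ell(x^n)=n\ell(x)$ for all $n\ge1$. Equivalently, no wall separates $x^jC$ from $x^{j+1}C$ for two different $j$. For $\th\in\Aut(W,S)$, let $W\sslash_\th W$ be the set of classes in $W\th$ that contain a straight element.

Let $W_\BQ$ be the set of symbols $t^{1/n}$ with $t\in W$ and $n\ge1$, where $t^{1/n}$ and $u^{1/m}$ are identified if $t^{km}=u^{kn}$ for some $k\ge1$. The group $W^e$ acts on $W_\BQ$ by conjugation. Rational multiples are defined by $\frac ab\cdot t^{1/n}=(t^a)^{1/bn}$ for $b\ge1$. For $w\in W^e$, choose $n\ge1$ with $w^n\in W$ and set
$$\nu_w=(w^n)^{1/n}.$$
Thus $\nu_w=\nu_y$ if and only if $w^k=y^k$ for some $k\ge1$. The $W$-orbit $\bar\nu_w$ of $\nu_w$ is the \emph{Newton point} of $w$. It depends only on the class $\CO$ of $w$, and we also denote it by $\bar\nu_\CO$. Put $\CN(W\th)=\{\bar\nu_w;\ w\in W\th\}$. For an affine Weyl group with coroot lattice $Q^\vee$, we have $W_\BQ=Q^\vee\otimes\BQ$ and we recover the usual Newton point.

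If $w$ normalizes a finite subgroup $K\subset W^e$, then
\begin{equation}\label{finite}
K\text{ fixes }\nu_w,\quad\text{and}\quad\nu_{uw}=\nu_w\text{ for all }u\in K.
\end{equation}
Indeed, a power of $w$ centralizes $K$. Moreover $(uw)^nw^{-n}\in K$ takes the same value for two different $n$, which gives $(uw)^k=w^k$ for some $k\ge1$.

\begin{theorem}\label{class}
The map $\CO\mapsto\bar\nu_\CO$ is a bijection from $W\sslash_\th W$ to $\CN(W\th)$.
\end{theorem}

For affine Weyl groups this is \cite[Theorem 2.2]{HN18}. The proof occupies the rest of this section.

\subsection{Minimal length elements}
Write $w\to w'$ if $w'$ is obtained from $w$ by a sequence of conjugations by simple reflections, none of which increases the length. A product $ux$ is in \emph{standard form} if $x$ is straight and there is a spherical $J$ with $u\in W_J$ and $x\Pi_J=\Pi_J$. Then $\nu_{ux}=\nu_x$ by \eqref{finite}.

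The next two results are due to Marquis. We repeat the arguments of \cite[\S\S3--4]{Ma14}, which are written there for $w\in W$.

\begin{lemma}\label{axis}
If $C$ contains a generic point $p$ of an axis $L$ of $w\in W^e$, then $w$ can be written in standard form.
\end{lemma}

\begin{proof}
Since $w$ normalizes $W_p=W_J$, we have $w=ux$ with $u\in W_J$ and $x\Pi_J=\Pi_J$. The elements $x$ and $w$ agree on $L$. A wall separating $x^jC$ from $x^{j+1}C$ is not a wall of $W_J$, so it does not contain $L$. It therefore meets $L$ in a single point, strictly between $x^jp$ and $x^{j+1}p$. This determines $j$, so $x$ is straight.
\end{proof}

\begin{theorem}\label{min}
For every $w\in W^e$ there is an element $ux$ in standard form, of minimal length in its class, such that $w\to ux$.
\end{theorem}

\begin{proof}
There is an element $w'$ of minimal length in its class with $w\to w'$. This is \cite[Theorem A(1)]{Ma21}; see \cite[\S1.7]{Ma25} for $W^e$. So assume that $w$ has minimal length. The set $\mathcal C=\{v;\ w\to v\}$ is finite. Choose $(v,y)\in\mathcal C\times C$ with $d(y,vy)$ minimal. We claim:

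(a) For each $z\in[y,vy]$ there is $a\in W$ with $a\i z\in C$ and $a\i va\in\mathcal C$.

Take the shortest $a$ with $z\in aC$. A wall separating $C$ from $aC$ does not contain $z$. By convexity of half-spaces, it separates $C$ from $vC$. Hence $\ell(v)=\ell(a)+\ell(a\i v)$. The conjugates of $v$ by the initial segments of a reduced word for $a$ then have length at most $\ell(v)$, and so exactly $\ell(v)$. This proves (a).

For the midpoint $z$, (a) gives $d(z,vz)\ge d(y,vy)=d(z,vy)+d(vy,vz)$. So either $vy=y$, or the segments $v^n[y,vy]$ form a local geodesic. In both cases $[y,vy]$ lies on an axis of $v$. Now apply (a) to a generic point and use Lemma \ref{axis}.
\end{proof}

In particular, $\lim\ell(w^n)/n=\ell(x)$ is an integer.

\subsection{The stabilizer of a Newton point}
Fix $\nu\in W_\BQ$, and let $Z_\nu\subset Z^e_\nu$ be its stabilizers in $W$ and $W^e$. Let $W_\nu$ be the subgroup generated by the reflections in $Z_\nu$. The walls of these reflections cut $\Sigma$ into regions, which we call \emph{$\nu$-chambers}. Like any reflection subgroup, $W_\nu$ permutes its chambers simply transitively \cite{De2,Dy}. Let $\Omega_\nu\subset Z_\nu^e$ be the stabilizer of a chosen $\nu$-chamber. Then
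$$Z_\nu^e=W_\nu\rtimes\Omega_\nu,\qquad \Lambda_\nu:=\Omega_\nu\cap W\cong Z_\nu/W_\nu.$$

\begin{lemma}\label{support}
Let $t\in W$ be straight with support $I$. Then $I$ has no spherical component, the projections of $t$ to the irreducible factors of $W_I$ are straight, and $\Pc(t^k)=W_I$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Length is additive over the factors. So the projections are straight and nontrivial, hence of infinite order. As $t^k$ is straight with support $I$, it remains to treat $k=1$.

Suppose that $t\in P=vW_Jv\i$. Every wall separating $vC$ from $t^nvC$ is a wall of $P$. So at most $2\ell(v)$ of the walls separating $C$ from $t^nC$ are not walls of $P$. By straightness, their number is proportional to $n$, hence zero. The reflections in the walls separating $C$ from $tC$ generate $W_I$, so $W_I\subset P$.
\end{proof}

\begin{proposition}\label{lattice}
The group $\Lambda_\nu$ is free abelian and has a finite basis that is permuted by $\Omega_\nu$.
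\end{proposition}

\begin{proof}
By Theorem \ref{min}, after conjugating and rescaling we may assume that $\nu=\nu_t$ with $t\in W$ straight. Let $I$ be the support of $t$, let $I_j$ be its components, and write $t=\prod t_j$ accordingly. An element $h\th\in Z^e_\nu$ commutes with a power of $t$, so it normalizes $W_I$ by Lemma \ref{support}. By (P1), $\th(I)=I$ and $h\in W_I\times W_{I^\perp}$.

Thus $Z_\nu/W_\nu$ is the product of the corresponding groups for the pairs $(W_{I_j},\nu_{t_j})$. The element $h\th$ permutes these pairs, through isomorphisms of Coxeter systems composed with inner automorphisms. So we may assume that $W=W_I$ is irreducible and infinite, provided that we construct a basis compatible with all such maps.

Suppose first that $W=\BZ\Phi^\vee\rtimes W(\Phi)$ is affine. Let $\Phi_\nu\subset\Phi$ consist of the roots vanishing on $\nu$. Then $Z_\nu=\BZ\Phi^\vee\rtimes W(\Phi_\nu)$ and $W_\nu=\BZ\Phi_\nu^\vee\rtimes W(\Phi_\nu)$. Hence
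\begin{equation}\label{pi1}
\Lambda_\nu\cong\BZ\Phi^\vee/\BZ\Phi^\vee_\nu.
\end{equation}
Choose simple roots for which $\nu$ is dominant. The simple coroots outside $\Phi_\nu^\vee$ give a basis. It is the unique basis of the monoid generated by the images of the coroots that make an acute angle with $\nu$. This description is intrinsic, because the coroots are the products of the reflections in two consecutive parallel walls.

Suppose now that $W$ is not affine. (This case also follows from the core splitting of \cite[Theorem C]{Ma25}.) The group $Z_\nu$ is the directed union of the centralizers of the $t^k$. By (P2) and the transfer, there is a homomorphism $\chi:Z_\nu\to\BQ$ with $\nu_z=\chi(z)\nu$. Since $|\chi(z)|\,\ell(t)=\lim\ell(z^n)/n$ is an integer, the image of $\chi$ is infinite cyclic.

The kernel $K$ of $\chi$ is the set of torsion elements of $Z_\nu$. It is finite, as $W$ is virtually torsion-free. The finite group $\Pc(K)$ is normalized by $t$, so it lies in $Z_\nu$ by \eqref{finite}, and hence equals $K$. Thus $K$ is generated by reflections, and $K=W_\nu$. Therefore $\Lambda_\nu\cong\BZ$, and we take the generator on which $\chi$ is positive.
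\end{proof}

\begin{lemma}\label{basic}
Let $w\in W^e$ be such that $\nu_w$ is a positive multiple of $\nu$. Then there is $x\in\Omega_\nu\cap Ww$ with $\nu_x=\nu_w$. If the class of $w$ is straight, then $x$ can be chosen in this class.
\end{lemma}

\begin{proof}
By Theorem \ref{min}, we may assume that $w=hyh\i$ with $h\in W$ and $y$ straight. A wall of $W_\nu$ is stable under some $w^k$ with $k\ge1$. If it separated $hC$ from $whC$, it would also separate $w^khC$ from $w^{k+1}hC$, contrary to straightness. So $w$ stabilizes the $\nu$-chamber containing $hC$, and a $W_\nu$-conjugate of $w$ lies in $\Omega_\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{class}}
Surjectivity follows from Theorem \ref{min}. Consider two straight classes in $W\th$ with the same Newton point. By Lemma \ref{basic}, they have representatives $x,y\in\Omega_\nu$ with $\nu_x=\nu_y=\nu$. Then $y=\l x$ with $\l\in\Lambda_\nu$. In additive notation, an equality $y^k=x^k$ reads $\sum_{j=0}^{k-1}x^j(\l)=0$. So the coordinates of $\l$ in the basis of Proposition \ref{lattice} sum to zero over each $x$-orbit. Hence $\l=\mu-x(\mu)$ for some $\mu\in\Lambda_\nu$, that is, $y=\mu x\mu\i$. \qed

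\section{The Newton decomposition for buildings and Kac-Moody groups}

\subsection{Automorphisms of a building}
We view a building of type $(W,S)$ as a set $X$ of chambers with a Weyl distance $\delta:X\times X\to W$. The following rules are standard \cite[Chapter 5]{AB}.
\begin{itemize}
\item[(B1)] If the lengths add in the product $\delta(c,c')\delta(c',c'')$, then it equals $\delta(c,c'')$. Each length-additive factorization of $\delta(c,c'')$ comes from a unique $c'$.
\item[(B2)] In general, $\delta(c,c'')=\delta(c,c')v=v'\delta(c',c'')$ with $v\le\delta(c',c'')$ and $v'\le\delta(c,c')$ in the Bruhat order.
\end{itemize}

Let $\Aut_\th(X)$ be the set of bijections $g$ of $X$ with $\delta(gc,gc')=\th\delta(c,c')\th\i$ for all $c,c'$. For such $g$, put $\inv(c,g)=\delta(c,gc)\th\in W\th$. Then $\inv(c,g\i)=\inv(c,g)\i$.

Let $\CO\in W\sslash_\th W$. Following \cite{He18}, we define the \emph{Newton stratum} $\Aut(X;\CO)$ to be the set of $g\in\Aut_\th(X)$ such that, for some chamber $c$, the element $\inv(c,g)$ has minimal length in its class and has Newton point $\bar\nu_\CO$. It is stable under conjugation by type-preserving automorphisms, and open for the topology of pointwise convergence.

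\begin{theorem}\label{dec}
We have $\Aut_\th(X)=\bigsqcup_{\CO\in W\sslash_\th W}\Aut(X;\CO)$. For $g\in\Aut_\th(X)$, the following are equivalent.
\begin{enumerate}
\item $g\in\Aut(X;\CO)$.
\item For some chamber $c$, $\inv(c,g)=ux$ is in standard form with $x\in\CO$.
\item For some (equivalently, all) $c\in X$ and $x\in\CO$, there is a finite set $D\subset W$ with $\inv(c,g^n)\in Dx^nD$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the Deligne-Lusztig reduction.

(a) Let $w=\inv(c,g)$ and $s\in S$ with $\ell(sws)\le\ell(w)$. If equality holds, then $\inv(c',g)=sws$ for some $c'$. Otherwise $\ell(\inv(c',g))<\ell(w)$ for some $c'$.

We may assume that $sws\ne w$. Then $\ell(sw)<\ell(w)$ or $\ell(ws)<\ell(w)$. Replacing $g$ by $g\i$ if necessary, we assume the former. Choose $c'$ with $\delta(c,c')=s$ and $\delta(c',gc)\th=sw$. By (B1) and (B2), $\inv(c',g)$ lies in $\{sw,sws\}$, and it equals $sws$ if $\ell(sws)>\ell(sw)$. This proves (a).

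By (a) and Theorem \ref{min}, if $c$ minimizes $\ell(\inv(c,g))$, then $\inv(c,g)$ has minimal length in its class. So the strata cover $\Aut_\th(X)$. Together with Theorem \ref{class}, the same two facts show that (1) implies (2).

Assume (2), with $u\in W_J$ and $x\Pi_J=\Pi_J$. We show by induction that $\inv(c,g^n)\in W_Jx^n$. Choose $c'$ with $\delta(c,c')=u$ and $\delta(c',gc)\th=x$. By (B2) and the inductive hypothesis, $\delta(c,g^nc')\th^n=vx^n$ for some $v\in W_J$. Also $\delta(g^nc',g^{n+1}c)=\th^nx\th^{-n-1}$. Since $\ell(vx^{n+1})=\ell(vx^n)+\ell(x)$, (B1) gives $\inv(c,g^{n+1})=vx^{n+1}$. So (3) holds for this $c$ and $x$. Condition (3) is clearly independent of $x$, and it is independent of $c$ by (B2).

Finally, suppose that $g$ satisfies (3) for $x\in\CO$ and for $y\in\CO'$. Then $x^n=a_ny^nb_n$, where $(a_n,b_n)$ ranges over a finite subset of $W\times W$. Choose $n<m$ with $(a_n,b_n)=(a_m,b_m)$. Then $x^{m-n}=a_ny^{m-n}a_n\i$, so $\CO=\CO'$ by Theorem \ref{class}. Hence the strata are disjoint and (3) implies (1).
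\end{proof}

\subsection{The $\s$-conjugacy classes of a Kac-Moody group}\label{KMsetup}
Let $k=\bar\BF_q$. Fix a Kac-Moody root datum with Weyl group $\brW$, and let $\Delta^+$ be its set of positive roots, real and imaginary. Let $\brG=\mathfrak G^{pma}(k)$ be Mathieu's complete Kac-Moody group. We use the following facts from \cite[\S3]{Ro} and \cite[\S\S8.5--8.7]{Ma18}.

\begin{itemize}
\item[(K1)] The group $\brG$ has a BN-pair with Weyl group $\brW$ and $B=T\ltimes U_{\Delta^+}$. For spherical $J$, the standard parabolic subgroup is $P_J=M_J\ltimes U^J$. Here $U^J\subset B$, and $M_J$ is the connected reductive group generated by $T$ and the root groups of $\Phi_J$.
\item[(K2)] Elements of $U_{\Delta^+}$ have unique infinite product expansions, with $\dim\mathfrak g_\a$ coordinates for each root $\a$. For a closed set $\Psi\subset\Delta^+$, those supported on $\Psi$ form a subgroup $U_\Psi$. Truncation by height presents $B_\Psi=TU_\Psi$ as the inverse limit of a sequence of connected algebraic groups with smooth surjective transition maps.
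\item[(K3)] For $w\in\brW$ with lift $\dot w$, we have $B\cap\dot w\i B\dot w=B_{\Delta^+\cap w\i\Delta^+}$. Conjugation by $\dot w$ is a morphism of pro-algebraic groups from this group to $B$.
\end{itemize}

Let $\s$ be the automorphism of $\brG$ induced by $a\mapsto a^q$, composed with a pinned automorphism of finite order. We also write $\s$ for the induced automorphism of $(\brW,\br S)$. The group $\brG\rtimes\<\s\>$ acts on the building $\brX=\brG/B$. For $\brO\in\brW\sslash_\s\brW$, put
$$[\brO]=\{b\in\brG;\ b\s\in\Aut(\brX;\brO)\}.$$
This set contains $\dot w$ whenever $w\s\in\brO$ is straight.

\begin{theorem}\label{BG}
The map $\brO\mapsto[\brO]$ is a bijection from $\brW\sslash_\s\brW$ to the set of $\s$-conjugacy classes of $\brG$.
\end{theorem}

We follow the outline of the affine case \cite{GHKR,He14}, using this version of Lang's theorem.

\begin{lemma}\label{lang}
Let $Q$ be the inverse limit of a sequence of connected linear algebraic groups $Q_n$ over $k$ with smooth surjective transition maps, and let $\pi_n:Q\to Q_n$ be the projections. By a cylinder we mean a coset of the preimage of a closed subgroup of some $Q_n$.

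(1) A decreasing sequence of cylinders has nonempty intersection.

(2) Let $\phi$ be an endomorphism of $Q$ such that each $\pi_n\phi$ factors through a morphism $Q_m\to Q_n$ with zero differential. Then for each $b\in Q$ there is $h\in Q$ with $hb\phi(h)\i=1$.
\end{lemma}

\begin{proof}
(1) The images of the cylinders in $Q_n$ are closed cosets, so they stabilize. The stable images form an inverse system with surjective maps. Any point of its limit lies in all the cylinders.

(2) We may take $m\ge n$. The formula $h\cdot y=\pi_n(h)\,y\,\pi_n\phi(h)\i$ defines an action of $Q_m$ on $Q_n$ whose orbit maps have surjective differentials. All orbits are open, so there is only one. Hence the sets $\{h;\ \pi_n(hb\phi(h)\i)=1\}$ form a decreasing sequence of cylinders, and (1) applies.
\end{proof}

\subsection{Proof of Theorem \ref{BG}}
By Theorem \ref{dec}, it suffices to show that $[\brO]\s$ is a single $\brG$-conjugacy class. For a straight element $x=w\s$, put $f=\dot w\s$. We claim:

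(a) Every $g\in Bf$ is $B$-conjugate to $f$.

Let $c$ be the base chamber. By (B1), $\inv(c,g^{-n})=\inv(c,f^{-n})=x^{-n}$. So the set $\{h\in B;\ hf^{-n}c=g^{-n}c\}$ is nonempty. It is a coset of $B\cap f^{-n}Bf^n$. Since $\Delta^+\setminus x^{-n}\Delta^+$ is finite, it is a cylinder by (K3). These cylinders decrease with $n$, by the uniqueness in (B1).

After conjugating $g$ by an element of their intersection, we have $g^{-n}c=f^{-n}c$ for all $n\ge0$. Then $gf\i$ fixes all these chambers, so
$$gf\i\in\bigcap_{n\ge0}f^{-n}Bf^n=B_\Psi,\qquad\text{where }\Psi=\bigcap_{n\ge0}x^{-n}\Delta^+.$$
Conjugation by $f$ maps $B_\Psi$ into itself. It factors through the $q$-power map, so Lemma \ref{lang} (2) applies and gives (a).

Now let $g\in[\brO]\s$. By Theorem \ref{dec} (2), a conjugate of $g$ lies in $P_Jf$, where $x\in\brO$ is straight, $J$ is spherical and $x\Pi_J=\Pi_J$. Since $f$ normalizes $M_J$, Lemma \ref{lang} (2) for $M_J$ lets us conjugate further into $U^Jf\subset Bf$. By (a), $g$ is conjugate to $f$. If $f'$ comes from another straight element of $\brO$, then $f'$ is conjugate to an element of $Tf$, and hence to $f$. \qed

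\begin{example}
The completion cannot be omitted. In the minimal Kac-Moody group $\mathrm{SL}_2(k[t,t\i])$, let $b=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$. Then $b\s$ fixes the standard vertex of the tree, so it lies in the same stratum as $\s$. If $b=h\i\s(h)$ with $h$ defined over $\BF_{q^n}$, then $b^n=h\i\s^n(h)=1$. But $b$ has infinite order.
\end{example}

\section{Comparing the straight classes of $W$ and $\brW$}\label{compare}

Let $(\G,A)$ be a Tits index for $(\brW,\br S)$, with $W$ and $H$ as in \S\ref{relative}. Let $\th\in\Aut(\brW,\br S)$ normalize $\G$ and stabilize $A$. It induces an automorphism of $(W,S)$, so we may regard the coset $W\th$ as a subset of either $W^e$ or $\brW^e$. The two meanings of $\nu_w$ agree under the inclusion $W_\BQ\subset\brW_\BQ$. By Proposition \ref{rel} (2), a straight element of $W\th$ remains straight in $\brW\th$. This defines a map
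$$i:W\sslash_\th W\to\brW\sslash_\th\brW.$$
In this section, axes and the groups $\Omega_\nu$ and $\Lambda_\nu$ refer to $\brW$.

\begin{theorem}\label{inject}
The map $i$ is injective.
\end{theorem}

\begin{theorem}\label{image}
For $\brO\in\brW\sslash_\th\brW$, the following are equivalent.
\begin{enumerate}
\item $\brO$ lies in the image of $i$.
\item Some element of $\brO$ has an axis contained in $\brSig^H$.
\end{enumerate}
If $A=\emptyset$, they are also equivalent to
\begin{enumerate}
\item[(3)] $n\bar\nu_{\brO}\in\CN(\brW\g\th^n)$ for all $n\ge1$ and all $\g\in\G$.
\end{enumerate}
It is enough to check (3) for $n$ up to the order of $\th$.
\end{theorem}

\subsection{Some examples}
We first point out three limits to these statements. In each case $\th=1$.

\begin{example}
Straightness is needed. Let $\brW=S_4$, let $\G$ be generated by the diagram flip, and let $A=\emptyset$. The elements $(12)(34)$ and $(14)(23)$ of $W$ are conjugate in $\brW$. They are not conjugate in $W$, where the second is central.
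\end{example}

\begin{example}
Injectivity does not follow from additivity of lengths alone. Let $\brW$ be the universal Coxeter group on $a,b,c,d$. The involutions $s_1=a$, $s_2=bcdcb$, $s_3=cbabc$ and $s_4=d$ generate a universal Coxeter group for which Proposition \ref{rel} (2) holds. The straight elements $s_1s_2=abc\cdot dcb$ and $s_4s_3=dcb\cdot abc$ are conjugate in $\brW$ but not in this subgroup.
\end{example}

\begin{example}
A $\G$-stable class need not descend. Let $\brW$ be infinite dihedral, let $\G$ exchange $s_0$ and $s_1$, and let $A=\emptyset$. The straight class $\{s_0s_1,s_1s_0\}$ is $\G$-stable, but $W$ is trivial.
\end{example}

\subsection{Proof of Theorem \ref{inject}}
By Theorem \ref{class} for $W$, it suffices to prove the following statement, in which $\th$ no longer appears.

(a) If $t,t'\in W$ and $\nu_t,\nu_{t'}$ are conjugate under $\brW$, then they are conjugate under $W$.

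We are free to conjugate $t$ and $t'$ separately by $W$, and to raise both to the same positive power. As $t$ normalizes $H$, it has an axis in $\brSig^H$. By Lemma \ref{domain} we may assume that a generic point of this axis lies in $\br C$. By Lemma \ref{axis}, a power of $t$ is then straight in $\brW$. The same applies to $t'$. So we may assume that $t$ and $t'$ are straight in $\brW$, that they centralize $H$, and that $t'=h\i th$ with $h\in\brW$.

By Lemma \ref{support} and (P1), $t$ and $t'$ have the same support $I$, and we may take $h\in\brW_I$. Since $H$ normalizes $\brW_I$, (P1) also shows that $I$ is $\G$-stable and that $A\subset I\cup I^\perp$.

Let $I_j$ be a component of $I$, let $\G_j$ be its stabilizer in $\G$, and put $A_j=A\cap I_j$. For a $\G_j$-fixed element $w\in\brW_{I_j}$, set $\hat w=\prod_{\g\in\G/\G_j}\g(w)\in\brW^\G$. It acts on $\Pi_{\g(A_j)}$ as $\g(w)$ does, and it fixes the other roots in $\Pi_A$. If $w\Pi_{A_j}\subset\Pi$, then $\hat w\in W$ by Proposition \ref{rel} (1), and so $w\Pi_{A_j}=\Pi_{A_j}$.

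Thus $A_j$ and the image of $\G_j$ form a Tits index for $\brW_{I_j}$. Its relative group contains the components $t_j,t'_j$ of $t,t'$, and embeds in $W$ by $w\mapsto\hat w$. Choose one $j$ in each $\G$-orbit of components. If $w_j$ carries $\nu_{t_j}$ to $\nu_{t_j'}$ for each of them, then $\prod\hat w_j$ carries $\nu_t$ to $\nu_{t'}$. Hence we may assume that $\brW=\brW_I$ is irreducible and infinite.

\smallskip
\emph{The non-affine case.} By (P2) and the transfer, the torsion elements in the centralizer of $t$ in $\brW^e$ form a finite group $K$. It contains both $H$ and $hHh\i$. Let $p$ be a generic point of an axis of $t$ in $\brSig^K$. Then $p$ and $h\i p$ lie in $\brSig^H$, so $h\i p=wp$ for some $w\in W$ by Lemma \ref{domain}. The element $hw\in\brW_p$ fixes $\nu_t$ by \eqref{finite}. Therefore $w\nu_t=h\i\nu_t=\nu_{t'}$.

\smallskip
\emph{The affine case.} We adapt the argument of \cite[\S4.2]{HN18}. Here $\brSig$ is a Euclidean space and $V=\brSig^H$ is an affine subspace. We may assume that $t$ and $t'$ are translations by vectors $v$ and $v'$. These are parallel to $V$ and conjugate under the finite Weyl group.

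Let $m$ be a wall such that $m\cap V$ is a hyperplane of $V$, and put $C_V=\br C\cap V$. By Lemma \ref{domain}, the polytopes $wC_V$ with $w\in W$ form a locally finite cover of $V$. Each lies on one side of $m$. So two of them, $w_1C_V$ and $w_2C_V$, lie on opposite sides and share a nonempty open subset of $m\cap V$. A chamber meets each orbit only once, so $w_2w_1\i$ fixes this subset pointwise. Hence $w_2w_1\i\in W$ acts on $V$ as the reflection in $m\cap V$.

Replace $v$ by a $W$-conjugate nearest to $v'$. No root takes values of strictly opposite signs on $v$ and $v'$, since the reflection just constructed would bring $v$ nearer to $v'$. So $v$ and $v'$ lie in a common closed Weyl chamber, and $v=v'$. This proves (a). \qed

\subsection{Proof of Theorem \ref{image}}\label{pfimage}
Assume (1), and take $x\in\brO\cap W\th$. It normalizes $H$, which gives (2). By \eqref{finite}, $\nu_{\g x^n}=n\nu_x$, which gives (3).

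For the converses we prove two statements about an element $y\in\brW\th$ with $\bar\nu_y=\bar\nu_{\brO}$.

(a) If $y$ has an axis in $\brSig^H$, then (1) holds.

Let $p$ be a generic point of the axis. The points $yp$ and $\th p$ lie in $\brSig^H$ and in the same $\brW$-orbit. By Lemma \ref{domain}, $yp=w\th p$ with $w\in W$. Then $w\th\in y\brW_p$, so $\nu_{w\th}=\nu_y$ by \eqref{finite}. By Theorem \ref{class}, there is a straight class in $W\th$ with the same Newton point as $w\th$, and it maps to $\brO$. This proves (a). In particular, (2) implies (1).

(b) Suppose that $A=\emptyset$ and that $y$ normalizes a finite subgroup $K\subset\brW\rtimes\G$ which maps onto $\G$. Then (1) holds.

Let $p$ be a generic point of an axis $L\subset\brSig^K$ of $y$. After conjugating by $\brW$, we may assume that $p\in\br C$. If $h\g\in K$, then $\g p$ lies in $\br C$ and in the $\brW$-orbit of $p$, so $\g p=p$. Hence $h\in\brW_p$ fixes $L$ pointwise, and so does $\g$. Now (a) applies, and (b) is proved.

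Suppose that $A=\emptyset$ and that (3) holds for $1\le n\le r$, where $r$ is the order of $\th$. By Lemma \ref{basic}, choose $x\in\brO\cap\Omega_\nu$ with $\nu_x=\nu$. Consider the group
$$E=\{(e,n)\in\Omega_\nu\times\BZ;\ e\in\brW\G\th^n\}.$$
Each element of $\Omega_\nu$ commutes with a power of $x^r\in\Lambda_\nu$. As $\Lambda_\nu$ is free abelian and normal, it commutes with $x^r$ itself. So $z=(x^r,r)$ is central in $E$.

Let $\Theta=\G\rtimes\BZ/r$, where the generator acts through $\th$. Sending $(e,n)$ to $(\g,n)$ for $e\in\brW\g\th^n$ gives a homomorphism $E/\<z\>\to\Theta$ with kernel $\Lambda_\nu$. By (3) and Lemma \ref{basic}, each $(\g,n)$ with $1\le n\le r$ has a lift $(e,n)$ with $\nu_e=n\nu$. Such a lift has finite order modulo $z$. We obtain an extension
$$1\to\Lambda_\nu\to E/\<z\>\to\Theta\to1$$
that splits over every cyclic subgroup of $\Theta$.

By Proposition \ref{lattice}, $\Lambda_\nu=\bigoplus_b\BZ[\Theta/\Theta_b]$, where $b$ runs over orbit representatives in the basis and $\Theta_b$ is the stabilizer of $b$. We now argue as for quasi-trivial tori. By Shapiro's lemma, restriction to $\Theta_b$ followed by the $b$-th coordinate gives
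$$H^2(\Theta,\Lambda_\nu)\cong\bigoplus_bH^2(\Theta_b,\BZ)=\bigoplus_b\Hom(\Theta_b,\BQ/\BZ).$$
A character that vanishes on all cyclic subgroups is zero, so the extension splits.

Let $E'\subset E$ be the preimage of a complement to $\Lambda_\nu$. Then $K=\{e;\ (e,0)\in E'\}$ maps isomorphically onto $\G$. Moreover $E'$ contains an element $(y,1)$ with $y\in\brW\th$, and $(y,1)^r=z$. So $\nu_y=\nu$ and $y$ normalizes $K$. By (b), (1) holds. \qed

\smallskip
For a Frobenius twist, a single condition suffices.

\begin{corollary}\label{cyclic}
Let $A=\emptyset$ and $\G=\<\s\>$, and let $\o\in\Aut(\brW,\br S)$ commute with $\s$. Assume either that $\o=1$, or that $\brW$ is an affine Weyl group and the linear part of $\o$ lies in the finite Weyl group. Then $\brO\in\brW\sslash_{\o\s}\brW$ lies in the image of $i$ if and only if $\bar\nu_{\brO}\in\CN(\brW\o)$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{image} (3) with $n=1$ and $\g=\s\i$. Conversely, Lemma \ref{basic} gives $x\in\brO\cap\Omega_\nu$ and $y\in\brW\o\cap\Omega_\nu$ with $\nu_x=\nu_y=\nu$. The element $y$ centralizes $\Lambda_\nu$. In the first case this is because $y\in\Lambda_\nu$. In the second, its linear part lies in $W(\Phi_\nu)$, which acts trivially on \eqref{pi1}.

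Write $xyx\i=\l y$ with $\l\in\Lambda_\nu$, and choose $k\ge1$ with $x^k=y^k$. Taking $k$-th powers gives $\l^k=1$, so $x$ and $y$ commute. Thus $y\i x\in\brW\s$ generates a finite group centralized by $x$, and \S\ref{pfimage} (b) applies.
\end{proof}

\section{Descent of Newton strata}

\subsection{Forms of a building}\label{forms}
We keep the notation of \S\ref{compare}. Let $(\brX,\br\delta)$ be a building of type $(\brW,\br S)$. A \emph{form} of $\brX$ of index $(\G,A)$ is a building $(X,\delta)$ of type $(W,S)$ whose chambers are residues of $\brX$ of type $A$, such that
$$\br\delta(c,c')\in\brW_A\,\delta(R,R')\qquad\text{for all }R,R'\in X,\ c\in R,\ c'\in R'.$$
This notion is modelled on the fixed point buildings of \cite[Chapter 22]{MPW}. If $g\in\Aut_\th(\brX)$ stabilizes $X$, then $g|_X\in\Aut_\th(X)$, because $W\cap\brW_A=1$.

\begin{theorem}\label{main}
Let $X$ be a form of $\brX$, and let $g\in\Aut_\th(\brX)$ stabilize $X$. For every $\CO\in W\sslash_\th W$, we have $g|_X\in\Aut(X;\CO)$ if and only if $g\in\Aut(\brX;i(\CO))$.
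\end{theorem}

\begin{proof}
Suppose that $g|_X\in\Aut(X;\CO)$. Take $x\in\CO$, $R\in X$ and $c\in R$. By Theorem \ref{dec} for $X$, there is a finite $D\subset W$ with $\inv(R,g^n)\in Dx^nD$ for all $n\ge1$. Then $\inv(c,g^n)\in\brW_ADx^nD$. Since $\brW_A$ is finite, Theorem \ref{dec} for $\brX$ gives $g\in\Aut(\brX;i(\CO))$.

Conversely, suppose that $g\in\Aut(\brX;i(\CO))$, and let $\CO'$ index the stratum of $g|_X$. The first part gives $i(\CO')=i(\CO)$. By Theorem \ref{inject}, $\CO'=\CO$.
\end{proof}

\subsection{Kac-Moody groups over finite fields}
In the setting of \S\ref{KMsetup}, put $G=\brG^\s$, $W=\brW^\s$ and $X=\brX^\s$. By Lemma \ref{lang} (2) for $B$, the group $G$ acts transitively on $X$.

With the restricted Weyl distance, $X$ is a form of index $(\<\s\>,\emptyset)$. Indeed, the first two building axioms of \cite[Definition 5.1]{AB} follow from (B1), (B2) and Proposition \ref{rel}. The third asks, given $\delta(c,d)=w$ and $s\in S$, for a chamber $c'\in X$ with $\delta(c',c)=s$ and $\delta(c',d)=sw$. If $sw<w$, the unique such chamber of $\brX$ is fixed by $\s$. Otherwise any $c'\in X$ with $\delta(c',c)=s$ will do. For $c=B$ we can take $c'=\dot sB$, and the general case follows by transitivity.

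Since $\s$ acts trivially on $W$, we identify $W\sslash_\s W$ with $W\sslash W:=W\sslash_1W$. For $\CO\in W\sslash W$, let $G(\CO)$ be the set of $g\in G$ with $g|_X\in\Aut(X;\CO)$. It is the union of the $G$-conjugates of the nonempty sets $(B\dot wB)^\s$, where $w\in W$ has minimal length in its class and $\bar\nu_w=\bar\nu_\CO$.

\begin{corollary}\label{KM}
For $\CO\in W\sslash W$, we have $G(\CO)=G\cap[i(\CO)]$. A $\s$-conjugacy class $[\brO]$ meets $G$ if and only if $\bar\nu_{\brO}\in\CN(\brW)$.
\end{corollary}

\begin{proof}
For $g\in G$, the automorphism $g\s$ of $\brX$ restricts to $g$ on $X$. Apply Theorem \ref{main} and then Corollary \ref{cyclic}.
\end{proof}

\subsection{The $p$-adic case}
We return to the groups $G\subset\brG$ at the start of the introduction. Let $W$ and $\brW$ be their affine Weyl groups. The Iwahori-Weyl groups are $W\rtimes\Omega$ and $\brW\rtimes\br\Omega$, with $\Omega=\br\Omega^\s$. The Bruhat-Tits building $X$ of $G$ is a form of the building $\brX$ of $\brG$, of index $(\<\s\>,\emptyset)$; see \cite{Ri}. Let $\k:\brG\to\br\Omega$ be the Kottwitz homomorphism. An element $b\in\brG$ acts on $\brX$ with the type induced by $\k(b)$.

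By \cite[Corollary 2.4]{HN18}, He's Newton strata are indexed by the pairs $(\o,\CO)$ with $\o\in\Omega$ and $\CO\in W\sslash_\o W$. In our notation they are
$$G(\o,\CO)=\{g\in G;\ \k(g)=\o,\ g|_X\in\Aut(X;\CO)\}.$$
By \cite[Theorem 3.2]{HN18} and Theorem \ref{dec}, the orbits of $\s$-conjugation by $\brG_1$ on $\brG$ are the sets
$$[\o,\brO]^\flat=\{b\in\brG;\ \k(b)=\o,\ b\s\in\Aut(\brX;\brO)\},$$
with $\o\in\br\Omega$ and $\brO\in\brW\sslash_{\o\s}\brW$.

Theorem \ref{main}, applied to $g\s$, gives $G(\o,\CO)=G\cap[\o,i(\CO)]^\flat$. This is \cite[Theorem 5.3]{HN18}. Each $G(\o,\CO)$ is nonempty, so Corollary \ref{cyclic} tells us which orbits occur.

\begin{corollary}\label{padic}
The orbit $[\o,\brO]^\flat$ meets $G$ if and only if $\s(\o)=\o$ and $\bar\nu_{\brO}$ is the untwisted Newton point of some element of $\brW\o$.
\end{corollary}

\end{document}
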